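\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sh}{sh}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathfrak F}
\newcommand{\Dom}{\mathfrak S}
\newcommand{\hs}{\mathfrak h}
\newcommand{\gate}{\mathfrak g}
\newcommand{\fc}{\widehat{\mathcal C}}
\newcommand{\dist}{\mathsf d}
\newcommand{\cov}{\mathsf c}
\newcommand{\neb}{\mathcal N}
\newcommand{\thr}[2]{\left[#1\right]_{#2}}

\begin{document}

\title[Hierarchical hyperbolicity via covering numbers]
{Hierarchical hyperbolicity of cube complexes\\ via covering numbers}
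\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrstock, Hagen and Sisto proved that a CAT(0) cube complex with a factor
system is hierarchically hyperbolic, and in particular satisfies a distance
formula of Masur--Minsky type. We give a short proof from first principles.
Distance in a factored contact graph is comparable to the number of smaller
factors needed to cover a set of hyperplanes. In these terms the distance
formula becomes a pair of counting arguments, with explicit constants, and
realization reduces to the Helly property. We verify all ten of the original
axioms, using neither disc diagrams nor the general theory of hierarchically
hyperbolic spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Masur and Minsky showed that word length in the mapping class group can be read
off from projections to curve complexes of subsurfaces \cite{MM}. Behrstock,
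Kleiner, Minsky and Mosher then determined which collections of projections
actually occur \cite{BKMM}. In \cite{BHS1}, Behrstock, Hagen and Sisto found the
same structure in CAT(0) cube complexes that have a \emph{factor system}, and
named it \emph{hierarchical hyperbolicity}. Their theorem covers all compact
special groups and many other cubical groups \cite{HS}, although not every
cocompact cube complex has a factor system \cite{She}. The purpose of this paper
is to give an elementary proof of that theorem.

\subsection{Factor systems and the distance formula}

A factor system is a family $\FF$ of convex subcomplexes that contains the
combinatorial hyperplanes, has multiplicity at most $\Delta$, and is closed
under projections of diameter at least $\xi$. Each parallelism class $U$ in
$\FF$ has a \emph{factored contact graph} $\fc U$ and a projection $\pi_U$ to
that graph. (Single vertices have empty graphs and are disregarded.) We prove
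the following, which is \cite[Theorem G.(1)]{BHS1}.

\begin{thmi}[Hierarchical hyperbolicity]\label{thmi:hhs}
Let $\X$ be a CAT(0) cube complex with a factor system $\FF$. Then $\X$ is
hierarchically hyperbolic with respect to the factored contact graphs of the
parallelism classes in $\FF$, with constants depending only on $\Delta$ and
$\xi$. These graphs are uniform quasi-trees, and every combinatorial geodesic is
a hierarchy path.
\end{thmi}

We use the original definition of hierarchical hyperbolicity, in which the
distance formula, realization and hierarchy paths are among the axioms. The
distance formula, \cite[Theorem C]{BHS1}, comes out with explicit constants.
Write $\dist_U(x,y)$ for the distance from $\pi_U(x)$ to $\pi_U(y)$, and let
$\thr{t}{s}$ be $t$ if $t\geq s$ and $0$ otherwise.

\begin{thmi}[Distance formula]\label{thmi:df}
Let $\X,\FF$ be as above, let $s\geq12\xi$ be an integer, and let $x,y$ be
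vertices. Put $\Sigma=\sum_U\thr{\dist_U(x,y)}{s}$, summed over the parallelism
classes in $\FF$. Then
\[
\frac{\Sigma}{12\xi\Delta}\ \leq\ \dist(x,y)\ \leq\ \xi(2s+2)^\Delta(1+4\Sigma).
\]
\end{thmi}

The remaining parts of \cite[Theorem G]{BHS1} collect known facts about
surfaces, and the results of \cite{BHS1} on quasi-boxes, rank and acylindricity
are deduced there from the axioms. We do not revisit these.

\subsection{Covering numbers}

We regard a parallelism class $U$ as a set of hyperplanes, and replace
$\dist_U(x,y)$ by a number $\cov_U(x,y)$ whose definition involves no graph. It
is the least number of smaller classes, or sets of at most $\xi$ hyperplanes,
needed to cover the hyperplanes of $U$ that separate $x$ from $y$. The two
quantities are comparable (Lemma~\ref{lem:compare}), and the two substantial
axioms then have direct proofs.

For the distance formula, a geodesic from $x$ to $y$ has at least
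$\cov_U(x,y)-3$ vertices in representatives of $U$, and no vertex is counted
more than $\Delta$ times. Conversely, minimal covers lead from the set of all
hyperplanes down to sets of size at most $\xi$ in at most $\Delta$ steps, and
one counts the ways down.

For realization, a consistent tuple singles out a family of pairwise
intersecting halfspaces. Covering numbers show that all but finitely many of
them contain a given vertex, so the Helly property provides a vertex in all of
them. This is the required point.

\subsection{Comparison to earlier proofs}

The proof in \cite{BHS1} uses disc diagrams to build geodesics carried by
geodesics of $\fc U$. It obtains the distance formula by induction through
induced factor systems along these paths. Realization is proved by a further
induction, with a product decomposition and a case analysis over maximal
relevant factors. None of these steps is needed here.

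Later approaches pass through general theory. In \cite{BHS2}, the distance
formula, realization and hierarchy paths are derived from a shorter list of
axioms. Bowditch \cite{Bow} obtains a distance formula by cubulating coarse
hulls. Behrstock--Hagen--Martin--Sisto \cite{BHMS} give a combinatorial
criterion for the shorter list, and Park \cite{Par} extends it so as to handle
factor systems, even in quasi-median graphs. These results are more general
than ours. To reach Theorems~\ref{thmi:hhs} and~\ref{thmi:df} from them, however,
one must check their hypotheses and then invoke those general theorems. The
proof below uses only the facts listed in Section~\ref{sec:background}, together
with Manning's criterion for the statement about quasi-trees.

Several ingredients are borrowed. The separation argument in
Lemma~\ref{lem:shadow} is the one behind the quasi-tree theorems of \cite{Hag}
and \cite[Section 8]{BHS1}, and Genevois \cite{Gen} also estimates contact graph
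distance by means of separating hyperplanes. Lemma~\ref{lem:product} is a
version of \cite[Lemma 10.8]{BHS1}, and Lemma~\ref{lem:transverse} is the
cubical form of Behrstock's inequality \cite{Beh}. Descending through
successively smaller domains is the idea of a hierarchy \cite{MM}. The Helly
property is used in \cite[Section 12]{BHS1} to realize finitely many
coordinates, and specifying a vertex by its halfspaces goes back to Sageev
\cite{Sag}. What we add is the use of covering numbers, the counting proof of the
distance formula, and the compactness statement (Lemma~\ref{lem:compact}) that
lets the Helly argument treat all coordinates at once.

\section{Background}\label{sec:background}

\subsection{Hyperplanes, convexity and gates}

We identify a CAT(0) cube complex $\X$, and each of its convex subcomplexes,
with its vertex set. The letter $\dist$ denotes distance in the $1$--skeleton,
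or in whichever graph is under discussion. The distance between two sets is the
least distance between their elements, and $\neb_r$ denotes the closed
$r$--neighborhood. We do not assume that $\X$ is locally finite.

Let $\HH(x,y)$ be the set of hyperplanes separating $x$ from $y$. A hyperplane
\emph{crosses} a set $A\subseteq\X$ if it separates two vertices of $A$, and
$\HH(A)$ is the set of such hyperplanes. Two hyperplanes \emph{cross} if all
four intersections of their halfspaces are nonempty, and $h^\perp$ is the set of
hyperplanes crossing $h$. The following facts are standard; see
\cite{Sag,Rol,Che}.

\begin{enumerate}[(B1)]
\item Geodesics are the edge paths that cross no hyperplane twice. Thus
$\dist(x,y)=|\HH(x,y)|$.
\item (Helly property.) Halfspaces are convex. Finitely many pairwise
intersecting convex sets have a common vertex.
\item The endpoints of the edges dual to $h$ form the \emph{carrier} $N(h)$,
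which $h$ divides into two \emph{combinatorial hyperplanes} $h^\pm$. These sets
are convex, $\HH(h^\pm)=h^\perp$ and $\HH(N(h))=\{h\}\cup h^\perp$. Hyperplanes
\emph{contact} if their carriers meet, and crossing hyperplanes contact.
\item A nonempty convex set $F$ has a unique vertex $\gate_F(x)$ nearest to $x$,
its \emph{gate}. The set $\HH(x,\gate_F(x))$ consists of the hyperplanes
separating $x$ from $F$. Hence
\[\HH(\gate_F(x),\gate_F(y))=\HH(x,y)\cap\HH(F).\]
If $F'$ is convex, then so is $\gate_F(F')$, and
$\HH(\gate_F(F'))=\HH(F)\cap\HH(F')$.
\end{enumerate}

Convex sets $F,F'$ are \emph{parallel} if $\HH(F)=\HH(F')$, and we identify the
parallelism class of $F$ with the set $\HH(F)$. By (B4),
\begin{equation}\label{eq:diam}
\diam F=\sup_{x,y\in\X}|\HH(x,y)\cap\HH(F)|,
\end{equation}
so parallel sets have equal diameters.

\subsection{Factor systems}

\begin{defn}[Factor system; {\cite[Definition 8.1]{BHS1}}]\label{defn:fs}
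A \emph{factor system} is a set $\FF$ of nonempty convex subcomplexes, with
$\X\in\FF$, for which there are integers $\Delta,\xi\geq1$ such that:
\begin{enumerate}
\item no vertex lies in more than $\Delta$ members of $\FF$;
\item a convex subcomplex with more than one vertex belongs to $\FF$ if it is
parallel to a combinatorial hyperplane;
\item if $F,F'\in\FF$ and $\diam\gate_F(F')\geq\xi$, then $\gate_F(F')\in\FF$.
\end{enumerate}
\end{defn}

Fix such a system. If $\diam\X<\xi$, then every space in
Theorems~\ref{thmi:hhs} and~\ref{thmi:df} is uniformly bounded and both are
trivial. We therefore assume that $\diam\X\geq\xi$.

\section{Covering numbers}\label{sec:cover}

\begin{defn}[Domains]
A \emph{domain} is a set $U=\HH(F)$ with $F\in\FF$ and $\diam F\geq\xi$. Any
such $F$ \emph{represents} $U$, and $P_U$ is the union of all the
representatives. We write $\Dom$ for the set of domains and $S=\HH(\X)$ for the
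largest one. The other nonempty parallelism classes in $\FF$ are \emph{small}.
\end{defn}

\begin{lem}\label{lem:basic}
Let $U$ be a domain, and let $L$ be either $\HH(F)$ with $F\in\FF$, or $h^\perp$
for a hyperplane $h$.
\begin{enumerate}
\item Either $U\cap L$ is a domain, or $|U\cap L\cap\HH(x,y)|<\xi$ for all
$x,y$. In particular, $U\cap L$ is a domain if it contains one.
\item If $F'$ represents $U$, and $U\subseteq\HH(F)$ with $F\in\FF$, then
$\gate_F(F')$ represents $U$.
\item A vertex lies in $P_V$ for at most $\Delta$ domains $V$, and a chain of
domains has at most $\Delta$ members.
\end{enumerate}
\end{lem}

\begin{proof}
If $h^\perp\neq\emptyset$, then $h^+\in\FF$, so we may assume $L=\HH(F)$. If
$F'$ represents $U$, then $\HH(\gate_F(F'))=U\cap L$. Thus (1) and (2) follow
from \eqref{eq:diam} and Definition~\ref{defn:fs}.(3). By (2), a finite chain of
domains has nested representatives, and these share a vertex. So (3) follows
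from Definition~\ref{defn:fs}.(1).
\end{proof}

\begin{defn}[Covering number]
A \emph{piece} of a domain $U$ is a domain properly contained in $U$, or a
subset of $U$ with at most $\xi$ elements. For a finite set $A$ of hyperplanes,
$\|A\|_U$ is the least number of pieces of $U$ that cover $A\cap U$. Put
\[\cov_U(x,y)=\|\HH(x,y)\|_U.\]
\end{defn}

Since $\HH(x,z)\subseteq\HH(x,y)\cup\HH(y,z)$, the function $\cov_U$ is a
pseudometric, and clearly $\cov_U\leq\dist$. For $L$ as in
Lemma~\ref{lem:basic}, part (1) of that lemma gives
\begin{equation}\label{eq:piece}
U\not\subseteq L\quad\Longrightarrow\quad\|\HH(x,y)\cap L\|_U\leq1
\quad\text{for all }x,y\in\X.
\end{equation}

\begin{lem}[Bounded halfspaces]\label{lem:halfspace}
Let $\hs$ be a halfspace disjoint from a representative $F$ of $U$, and suppose
that its hyperplane $k$ satisfies $U\not\subseteq k^\perp$. Then
$\cov_U(x,y)\leq1$ for all $x,y\in\hs$.
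\end{lem}

\begin{proof}
A member of $\HH(x,y)\cap U$ crosses both $\hs$ and $F$, so it crosses $k$.
Apply \eqref{eq:piece} with $L=k^\perp$.
\end{proof}

\begin{lem}[Geodesics enter representatives]\label{lem:product}
If $z$ lies on a geodesic from $x$ to $y$, and $\cov_U(x,z)\geq2$ and
$\cov_U(z,y)\geq2$, then $z\in P_U$.
\end{lem}

\begin{proof}
Let $F$ be a representative of $U$ nearest to $z$, and suppose $z\notin F$. Let
$pq$ be the first edge of a geodesic from $p=\gate_F(z)$ to $z$, and let $k$ be
the dual hyperplane, with $q\in k^+$. If $U\subseteq k^\perp$, then
$\gate_{k^+}(F)$ represents $U$ and contains $q$, contrary to the choice of $F$.
So Lemma~\ref{lem:halfspace} applies to the halfspace of $k$ containing $z$. By
(B1) this halfspace also contains $x$ or $y$, a contradiction.
\end{proof}

\section{Factored contact graphs}\label{sec:graphs}

\begin{defn}[Factored contact graph, projection]
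Let $F\in\FF$ with $U=\HH(F)\neq\emptyset$. The graph $\fc U$ has a vertex for
each member of $U$, two such vertices being adjacent when they contact. It also
has a \emph{cone vertex} $v_L$, joined to every member of $L$, for each nonempty
$L\subsetneq U$ that is a domain or has the form $h^\perp$. We put
\[\pi_U(x)=\{h\in U:\gate_F(x)\in N(h)\},\]
which is a nonempty clique, and $\dist_U(x,y)=\dist(\pi_U(x),\pi_U(y))$.
\end{defn}

This is the graph of \cite[Section 8.3]{BHS1}. Indeed, members of $U$ that
contact do so in $F$ by the Helly property, and each $L$ above is the class of a
member of $\FF$ inside $F$, obtained by taking gates.

Let $h\in U$. Since $N(h)$ meets $F$, any hyperplane separating $\gate_F(x)$
from $N(h)$ belongs to $U$. So $h\in\pi_U(x)$ if and only if no member of $U$
separates $x$ from $N(h)$. It follows that $\pi_U$ is independent of $F$, that
$h\in\pi_U(x)$ whenever $x\in N(h)$, and that $\pi_U(x)=\pi_U(y)$ whenever
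$\HH(x,y)\cap U=\emptyset$.

Consequently, if a geodesic $\gamma$ from $x$ to $y$ crosses the members
$h_1,\dots,h_m$ of $U$ in this order, then its image is a chain of cliques:
\begin{equation}\label{eq:track}
\pi_U(\gamma)=K_0\cup\dots\cup K_m,\qquad K_0=\pi_U(x),\quad K_m=\pi_U(y),
\quad h_i\in K_{i-1}\cap K_i.
\end{equation}
Thus $\fc U$ is connected. If $U$ is small, then $m<\xi$, so
$\diam\fc U\leq\xi+2$. Until Section~\ref{sec:hhs}, the letters $T,U,V$ denote
domains.

For a vertex $a$ of $\fc U$ we define a set $L_a\subsetneq U$ and a
\emph{shadow} $\sh(a)$. If $a$ is a hyperplane, then $L_a=a^\perp\cap U$ and
$\sh(a)=\{a\}\cup L_a$. If $a=v_L$, then $\sh(a)=L_a=L$. In both cases
$\sh(a)\subseteq\neb_1(a)$, and \eqref{eq:piece} gives
\begin{equation}\label{eq:shadow}
V\subseteq U,\quad V\not\subseteq L_a\quad\Longrightarrow\quad
\|\HH(x,y)\cap\sh(a)\|_V\leq2.
\end{equation}

\begin{lem}[Shadows cover]\label{lem:shadow}
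Let $\alpha$ be a path in $\fc U$ from $\pi_U(x)$ to $\pi_U(y)$. Then every
$h\in\HH(x,y)\cap U$ lies in the shadow of a vertex of $\alpha$. In particular,
$h\in\neb_1(\alpha)$.
\end{lem}

\begin{proof}
Suppose not. Then $h$ crosses no carrier $N(a)$ of a hyperplane $a$ on $\alpha$.
Adjacent hyperplanes have intersecting carriers. If $a,v_L,a'$ are consecutive
on $\alpha$, then $N(a)$ and $N(a')$ both meet a convex set of class $L$, which
$h$ does not cross. Since cone vertices are never adjacent, all these carriers
lie on one side of $h$. But if $F$ represents $U$, the first contains
$\gate_F(x)$ and the last contains $\gate_F(y)$, and $h$ separates these
vertices.
\end{proof}

\begin{lem}[Comparison]\label{lem:compare}
For all $x,y\in\X$, we have $\cov_U(x,y)\leq2\dist_U(x,y)+2$ and
$\dist_U(x,y)\leq3\xi\,\cov_U(x,y)$.
\end{lem}

\begin{proof}
For the first inequality, apply Lemma~\ref{lem:shadow} to a shortest path, and
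use \eqref{eq:shadow} with $V=U$. For the second, we may assume $m\geq1$ in
\eqref{eq:track}. Then $h_1,\dots,h_m$ is a path from $\pi_U(x)$ to $\pi_U(y)$.
It is covered by at most $\xi\,\cov_U(x,y)$ singletons and proper subdomains,
each of diameter at most $2$ in $\fc U$. Pass from $h_1$ to the last $h_j$ lying
in a common covering set with it, step to $h_{j+1}$, and repeat. Each round has
length at most $3$, and no covering set is used twice.
\end{proof}

\begin{prop}[Hyperbolicity and hierarchy paths]\label{prop:hyp}
If $\gamma$ is a geodesic from $x$ to $y$, and $\sigma$ is a geodesic of $\fc U$
from $a\in\pi_U(x)$ to $b\in\pi_U(y)$, then $\pi_U(\gamma)$ and $\sigma$ are at
Hausdorff distance at most $2$. Moreover, every geodesic of $\fc U$ lies in the
$4$--neighborhood of any path with the same endpoints.
\end{prop}

\begin{proof}
By \eqref{eq:track}, the sequence $\beta=(a,h_1,\dots,h_m,b)$ is a path, possibly
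with repetitions, and $\beta\subseteq\pi_U(\gamma)\subseteq\neb_1(\beta)$. By
Lemma~\ref{lem:shadow}, $\beta\subseteq\neb_1(\alpha)$ for every path $\alpha$
from $a$ to $b$. In particular, we can move each vertex of $\beta$ by at most $1$
onto $\sigma$, keeping the ends fixed. Consecutive images are at most $3$ apart,
so every vertex of $\sigma$ is within $1$ of an image. Hence
$\sigma\subseteq\neb_2(\beta)$. This proves the first claim, and shows that
$\sigma\subseteq\neb_3(\alpha)$.

Any two hyperplanes $a,b\in U$ arise in this way. For a geodesic that begins or
ends at a cone vertex, remove the corresponding edges from it and append them to
the other path. This increases the constant by at most $1$.
\end{proof}

Taking the path to be two sides of a geodesic triangle shows that the graphs
$\fc U$ are uniformly hyperbolic. They are also uniform quasi-trees, by Manning's
criterion \cite{Man}: a geodesic space is quasi-isometric to a tree, with
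constants depending only on $\delta$, if any two points have a midpoint that is
within $\delta$ of every path joining them.

\section{The distance formula}\label{sec:df}

We first prove the formula for covering numbers. This uses only
Section~\ref{sec:cover}.

\begin{thm}\label{thm:count}
For all $x,y\in\X$ and all integers $s\geq1$,
\[
\frac1{4\Delta}\sum_{U\in\Dom}\thr{\cov_U(x,y)}{4}\ \leq\ \dist(x,y)\ \leq\
\xi s^\Delta\Bigl(1+\sum_{U\in\Dom}\thr{\cov_U(x,y)}{s}\Bigr).
\]
\end{thm}

\begin{proof}
\textbf{Counting vertices:} Fix a geodesic $\gamma$ from $x$ to $y$, and let
$m=\cov_U(x,y)\geq4$. As $z$ moves along $\gamma$, the integer $\cov_U(x,z)$ goes
from $0$ to $m$ in steps of size at most $1$, so it takes each of the values
$2,\dots,m-2$. At such a vertex $\cov_U(z,y)\geq2$, and hence $z\in P_U$ by
Lemma~\ref{lem:product}. So $P_U$ contains at least $m-3\geq m/4$ of the
$\dist(x,y)$ vertices of $\gamma-\{x\}$. Each vertex lies in at most $\Delta$ of
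the sets $P_U$, and the first inequality follows.

\textbf{Counting hyperplanes:} For each domain $U$, fix a cover of
$\HH(x,y)\cap U$ by $\cov_U(x,y)$ pieces, the \emph{children} of $U$. Call $U$
\emph{heavy} if it has at least $s$ children. Given $h\in\HH(x,y)$, start at $S$
and pass repeatedly to a child containing $h$, stopping at the first child $Q$
with $|Q|\leq\xi$. The sets before $Q$ form a strictly descending chain of
domains, so there are at most $\Delta$ steps.

Discard this sequence up to and including its last heavy term before $Q$, if
there is one. What remains starts at $S$ or at a child of a heavy domain, and
leads to $Q$ in at most $\Delta$ steps, with at most $s-1$ choices at each step.
There are at most $1+\sum_U\thr{\cov_U(x,y)}{s}$ starting points, and each leads
to at most $\sum_{j=0}^\Delta(s-1)^j\leq s^\Delta$ sets $Q$. These sets cover
$\HH(x,y)$, which proves the second inequality.
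\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:df}]
Small classes contribute nothing to $\Sigma$, since $s>\xi+2$. For a domain $U$,
Lemma~\ref{lem:compare} gives
\[
\thr{\dist_U(x,y)}{s}\leq3\xi\thr{\cov_U(x,y)}{4}
\qquad\text{and}\qquad
\thr{\cov_U(x,y)}{2s+2}\leq4\thr{\dist_U(x,y)}{s}.
\]
Apply Theorem~\ref{thm:count} with threshold $2s+2$.
\end{proof}

\section{Projections between domains}\label{sec:rho}

\begin{defn}[Nested, orthogonal, transverse]\label{defn:rho}
Nesting of domains is inclusion. We write $U\perp V$ if every member of $U$
crosses every member of $V$, and $U\pitchfork V$ if $U,V$ are neither orthogonal
nor comparable. Write $V\prec U$ if $V\subsetneq U$ or $V\pitchfork U$, and in
that case put $\rho^V_U=\pi_U(P_V)$. For $V\subsetneq U$ and a vertex $a$ of
$\fc U$, put
\[\rho^U_V(a)=\bigcup\{\pi_V(x):\dist(a,\pi_U(x))\leq1\}.\]
The image of a set of vertices is the union of their images.
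\end{defn}

If $V\subsetneq U$, then $V\subseteq\rho^V_U$, because the carrier of each member
of $V$ meets $P_V$. Also, whenever $V\prec U$, there is $h\in V$ with
$U\not\subseteq h^\perp$, since $U$ and $V$ are not orthogonal.

\begin{lem}[Bounded projections]\label{lem:bounded}
Suppose $V\prec U$. Then $\diam\rho^V_U\leq6\xi+2$. If also $T\prec U$, and
$T\subseteq V$ or $T\perp V$, then $\dist(\rho^T_U,\rho^V_U)\leq3\xi$.
\end{lem}

\begin{proof}
Choose $h\in V$ with $U\not\subseteq h^\perp$. Let $x,y$ lie in representatives
$F,F'$ of $V$. A member of $\HH(x,y)-V$ separates $F$ from $F'$, so it crosses
$h$. Thus $\HH(x,y)\subseteq V\cup h^\perp$, and $\cov_U(x,y)\leq2$ by
\eqref{eq:piece}. Lemma~\ref{lem:compare} gives the first claim.

If $T\subseteq V$, then $P_T$ meets $P_V$ by Lemma~\ref{lem:basic}.(2). If
$T\perp V$, then the same lemma shows that $h^+$ contains a representative of
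$T$. The set $h^+$ also meets $P_V$, and it has $\cov_U$--diameter at most $1$ by
\eqref{eq:piece}.
\end{proof}

\begin{lem}[Behrstock inequality]\label{lem:transverse}
If $U\pitchfork V$ and $x\in\X$, then
\[\min\{\dist(\pi_U(x),\rho^V_U),\ \dist(\pi_V(x),\rho^U_V)\}\leq3\xi.\]
\end{lem}

\begin{proof}
Let $F$ represent $V$, let $y=\gate_F(x)$, and choose $h\in V$ with
$U\not\subseteq h^\perp$. If $\cov_U(x,y)\leq1$, we are done by
Lemma~\ref{lem:compare}. Otherwise \eqref{eq:piece} provides
$k\in\HH(x,y)\cap U$ that does not cross $h$, so that $V\not\subseteq k^\perp$.
The halfspace of $k$ containing $x$ is disjoint from $F$. It contains some
$z\in P_U$, because $k\in U$. By Lemma~\ref{lem:halfspace}, $\cov_V(x,z)\leq1$.
\end{proof}

\begin{lem}[Bounded geodesic image]\label{lem:bgi}
Let $V\subsetneq U$, and let $\alpha$ be a connected subgraph of $\fc U$ with
$\dist(\alpha,\rho^V_U)\geq3$. Then $\rho^U_V(\alpha)=\pi_V(x)$ for every $x$
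with $\dist(\alpha,\pi_U(x))\leq1$.
\end{lem}

\begin{proof}
If $x,y$ are two such vertices, there is a path from $\pi_U(x)$ to $\pi_U(y)$ in
$\neb_1(\alpha)$. By Lemma~\ref{lem:shadow},
$\HH(x,y)\cap U\subseteq\neb_2(\alpha)$. This neighborhood misses
$V\subseteq\rho^V_U$, so $\HH(x,y)\cap V=\emptyset$ and $\pi_V(x)=\pi_V(y)$.
\end{proof}

\begin{lem}[Large links]\label{lem:links}
Given $x,y$ and $U$, let $n=\dist_U(x,y)+1$. There are at most $n$ domains
$T_i\subsetneq U$, each with $\dist(\pi_U(x),\rho^{T_i}_U)\leq n$, such that
every $V\subsetneq U$ with $\dist_V(x,y)>30\xi$ is contained in some $T_i$.
\end{lem}

\begin{proof}
Let $\alpha$ be a shortest path from $\pi_U(x)$ to $\pi_U(y)$, and let the $T_i$
be those sets $L_a$, for $a\in\alpha$, that are domains. The first bound holds
since $L_a\subseteq\neb_1(a)$. Suppose that $V\subsetneq U$ lies in no $T_i$. By
Lemma~\ref{lem:basic}.(1), it lies in no $L_a$ with $a\in\alpha$. If $\sh(a)$
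meets $V$, then $\dist(a,v_V)\leq2$, and at most five vertices of the geodesic
$\alpha$ have this property. By Lemma~\ref{lem:shadow} and \eqref{eq:shadow},
$\cov_V(x,y)\leq10$, so $\dist_V(x,y)\leq30\xi$.
\end{proof}

\section{Realization}\label{sec:realization}

The realization axiom will follow from a Helly theorem with one ball for each
domain.

\begin{thm}\label{thm:helly}
Let $r\geq0$. For each domain $U$, let $x_U\in\X$ and put
$B_U=\{x:\dist_U(x,x_U)\leq r\}$. Suppose that $B_U\cap B_V\neq\emptyset$
whenever $U,V$ are not orthogonal. Then there is $x\in\X$ with
$\dist_U(x,x_U)\leq r+1$ for all $U$.
\end{thm}

The passage from finitely many domains to all of them rests on the next lemma.

\begin{lem}[Compactness]\label{lem:compact}
Let $A$ be a set of hyperplanes, each finite subset of which lies in some
$\HH(x,y)$. Suppose that for each domain $U$, the numbers $\|B\|_U$ are bounded
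as $B$ ranges over the finite subsets of $A$. Then $A$ is finite.
\end{lem}

\begin{proof}
Otherwise, choose a minimal domain $U$ with $A\cap U$ infinite. Let
$B\subseteq A\cap U$ be finite with $|B|\geq\xi$. By Lemma~\ref{lem:basic}.(1),
the domains containing $B$ are closed under intersection, so there is a smallest
one, $\langle B\rangle\subseteq U$. If $\langle B\rangle\neq U$, then
$\langle B\rangle\cap A$ is finite. We can therefore choose distinct
$h_1,h_2,\ldots\in A\cap U$ so that $h_n$ avoids every $\langle B\rangle\neq U$
with $B\subseteq\{h_1,\dots,h_{n-1}\}$ and $|B|\geq\xi$.

Suppose that a domain $V\subsetneq U$ contains $m\geq\xi$ terms $k_1,\dots,k_m$
of this sequence, listed in order. Then
\[
\langle k_1,\dots,k_\xi\rangle\subsetneq\langle k_1,\dots,k_{\xi+1}\rangle
\subsetneq\dots\subsetneq\langle k_1,\dots,k_m\rangle\subseteq V,
\]
so $m<\xi+\Delta$. Thus no piece of $U$ contains $\xi+\Delta$ terms, and
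$\|\{h_1,\dots,h_n\}\|_U\geq n/(\xi+\Delta)$ for all $n$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
A halfspace is \emph{forced by $U$} if it contains $B_U$ and its hyperplane
belongs to $U$. Let $E_U\supseteq B_U$ be the convex set of vertices that lie in
every halfspace forced by $U$.

\textbf{Each $x\in E_U$ satisfies $\dist_U(x,x_U)\leq r+1$:} We may assume that a
geodesic from $x_U$ to $x$ crosses some member of $U$. Let $h$ be the last one,
so that $h\in\pi_U(x)$ by \eqref{eq:track}. The halfspace of $h$ containing $x_U$
is not forced by $U$, so $h\in\HH(x_U,y)$ for some $y\in B_U$. By
Lemma~\ref{lem:shadow}, $\dist(h,\pi_U(x_U))\leq r+1$.

It therefore suffices to find a vertex that lies in all forced halfspaces.

\textbf{Finitely many halfspaces:} Let $\hs$ be forced by $V$, with hyperplane
$h$ and $h^+\subseteq\hs$. We claim that $\hs$ meets every $B_U$. This holds by
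hypothesis unless $U\perp V$. In that case $U\subseteq\HH(h^+)$, so no member of
$U$ separates $x_U$ from $\gate_{h^+}(x_U)$, and this gate lies in
$\hs\cap B_U$. Hence forced halfspaces meet one another and meet each $E_U$. By
the Helly property, any finitely many of them have a common vertex in any given
$E_U$.

\textbf{All halfspaces:} Fix $o\in\X$, and let $A$ be the set of hyperplanes of
the forced halfspaces that do not contain $o$. Given a finite $B\subseteq A$ and
a domain $U$, the previous step yields $y\in E_U$ with $B\subseteq\HH(o,y)$. By
the first step and Lemma~\ref{lem:compare},
\[\|B\|_U\leq\cov_U(o,y)\leq\cov_U(o,x_U)+2r+4.\]
So $A$ is finite, by Lemma~\ref{lem:compact}. The forced halfspaces that do not
contain $o$ thus have a nonempty convex intersection $C$ (with $C=\X$ if there
are none). Let $x=\gate_C(o)$. Any other forced halfspace contains $o$, and it
meets $C$ by the previous step. By (B4), it contains $x$.
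\end{proof}

\section{Hierarchical hyperbolicity}\label{sec:hhs}

We recall the definition, merging its constants into one. As usual, we may check
it on the vertex sets of the graphs involved.

\begin{defn}[Hierarchically hyperbolic space; {\cite[Definition 13.1]{BHS1}}]
\label{defn:hhs}
A metric space $\X$ is \emph{hierarchically hyperbolic} with respect to a family
of spaces $\fc U$ if, for some $E$, these spaces are $E$--hyperbolic and the
following hold.
\begin{enumerate}
\item \textbf{(Projections.)} Each $x\in\X$ has a nonempty image
$\pi_U(x)\subseteq\fc U$ of diameter at most $E$.
\item \textbf{(Nesting.)} The indices have a partial order $\sqsubseteq$ with a
unique maximal element. If $V\sqsubset U$ (proper nesting), there are a set
$\rho^V_U\subseteq\fc U$ of diameter at most $E$ and a map
$\rho^U_V\colon\fc U\to2^{\fc V}$.
\item \textbf{(Orthogonality.)} There is a symmetric relation $\perp$, which
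holds only between incomparable indices, such that $V\sqsubseteq U\perp T$
implies $V\perp T$. If $U\sqsubseteq T$ and some $V\sqsubseteq T$ is orthogonal
to $U$, then all such $V$ are nested in a single $W\sqsubset T$.
\item \textbf{(Transversality and consistency.)} The remaining incomparable
pairs $V\pitchfork U$ have sets $\rho^V_U\subseteq\fc U$ of diameter at most
$E$. Write $V\prec U$ if $V\sqsubset U$ or $V\pitchfork U$. A family of nonempty
sets $b_U\subseteq\fc U$ of diameter at most $\kappa$ is
\emph{$\kappa$--consistent} if
\begin{align*}
\min\{\dist(b_U,\rho^V_U),\ \dist(b_V,\rho^U_V)\}&\leq\kappa
 &&\text{for }V\pitchfork U,\\
\min\{\dist(b_U,\rho^V_U),\ \diam(b_V\cup\rho^U_V(b_U))\}&\leq\kappa
 &&\text{for }V\sqsubset U.
\end{align*}
We require that:
\begin{enumerate}[(a)]
\item $(\pi_U(x))_U$ is $E$--consistent for each $x$;
\item $(\rho^T_U)_{U\succ T}$ is $E$--consistent for each $T$;
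\item $\dist(\rho^T_U,\rho^V_U)\leq E$ if $T,V\prec U$ and either
$T\sqsubseteq V$ or $T\perp V$.
\end{enumerate}
\item \textbf{(Finite complexity.)} Chains have at most $E$ members.
\item \textbf{(Distance formula.)} For each $s\geq E$, the quantities
$\dist(x,y)$ and $\sum_U\thr{\dist_U(x,y)}{s}$ agree up to multiplicative and
additive errors independent of $x,y$.
\item \textbf{(Large links.)} Given $x,y,U$, let $n=E\dist_U(x,y)+E$. There are
at most $n$ indices $T_i\sqsubset U$, with $\dist(\pi_U(x),\rho^{T_i}_U)\leq n$,
such that each $V\sqsubset U$ with $\dist_V(x,y)\geq E$ is nested in one of them.
\item \textbf{(Bounded geodesic image.)} If $V\sqsubset U$ and a geodesic
$\alpha$ of $\fc U$ misses $\neb_E(\rho^V_U)$, then
$\diam\rho^U_V(\alpha)\leq E$.
\item \textbf{(Realization.)} For each $\kappa$ there are $\theta,\theta'$ such
that, for any $\kappa$--consistent family $(b_U)$ over all indices, the set of
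$x$ with $\dist(\pi_U(x),b_U)\leq\theta$ for all $U$ is nonempty and has
diameter at most $\theta'$.
\item \textbf{(Hierarchy paths.)} Any $x,y$ are joined by an
$(E,E)$--quasigeodesic whose image in each $\fc U$ is within Hausdorff distance
$E$ of every geodesic from $\pi_U(x)$ to $\pi_U(y)$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thmi:hhs}]
We first use the index set $\Dom$, with the relations and projections of
Definition~\ref{defn:rho}. Put $D=6\xi+2$, and take $E$ large in terms of $\xi$
and $\Delta$. Hyperbolicity, the claim about quasi-trees, and (10) for every
geodesic come from Proposition~\ref{prop:hyp}. Axiom (1) is clear, (2) and (4c)
are Lemma~\ref{lem:bounded}, and (5) is Lemma~\ref{lem:basic}. Axioms (6), (7)
and (8) are Theorem~\ref{thmi:df}, Lemma~\ref{lem:links} and
Lemma~\ref{lem:bgi}.

\textbf{Orthogonality:} No hyperplane crosses itself, so only the last clause of
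(3) needs proof. Choose $h\in U$ and put $W=T\cap h^\perp$. This set omits $h$
and contains every $V\subseteq T$ orthogonal to $U$. It is a domain by
Lemma~\ref{lem:basic}.(1).

\textbf{Consistency:} Axiom (4a) is Lemma~\ref{lem:transverse} for transverse
pairs, and Lemma~\ref{lem:bgi} with $\alpha=\pi_U(x)$ for nested pairs. For (4b),
fix $x\in P_T$, so that $\pi_U(x)\subseteq\rho^T_U$ whenever $T\prec U$. The
transverse inequality follows from that for $x$. Suppose that $V\subsetneq U$
and $\dist(\rho^T_U,\rho^V_U)\geq D+3$. Applying Lemma~\ref{lem:bgi} to the
$D$--ball about a vertex of $\rho^T_U$ gives
$\rho^U_V(\rho^T_U)=\pi_V(x)\subseteq\rho^T_V$, as required.

\textbf{Realization:} Let $(b_U)$ be $\kappa$--consistent. Each vertex of $\fc U$
is within $1$ of a member of $U$, so we can choose $x_U\in P_U$ with
$\dist(\pi_U(x_U),b_U)\leq1$. We check the hypothesis of Theorem~\ref{thm:helly}
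with $r=2\kappa+D+1$. If $U\neq V$ are not orthogonal, then, after exchanging
them if necessary, one of the following holds.
\begin{itemize}
\item $V\prec U$ and $\dist(b_U,\rho^V_U)\leq\kappa$. Since
$\pi_U(x_V)\subseteq\rho^V_U$, we get $\dist_U(x_U,x_V)\leq r$. So
$x_V\in B_U\cap B_V$.
\item $V\subsetneq U$ and $\diam(b_V\cup\rho^U_V(b_U))\leq\kappa$. Since
$\pi_V(x_U)\subseteq\rho^U_V(b_U)$, we get $\dist_V(x_U,x_V)\leq\kappa+1$. So
$x_U\in B_U\cap B_V$.
\end{itemize}
The theorem gives $x$ with $\dist(\pi_U(x),b_U)\leq\theta:=r+3$ for all $U$. Two
such vertices satisfy $\dist_U\leq2\theta+\kappa$ for all $U$, so
Theorem~\ref{thmi:df} bounds the distance between them.

\textbf{Small classes:} It remains to add the small classes $Z$, whose graphs
have diameter at most $\xi+2$. Declare each $Z$ to be nested in $S$ and
transverse to all other classes. Fix $o\in\X$, let $\rho^Z_U=\pi_U(o)$ for every
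domain $U$, and let every set or map $\rho$ with target $\fc Z$ have the whole
graph as its value. Axiom (3) is unaffected, since $Z$ is orthogonal to nothing,
and new chains have two members. Every requirement measured in $\fc Z$ holds
automatically, including each consistency inequality for a pair containing $Z$.
The only other new condition is (4b) for $T=Z$, which is (4a) for $o$.
\end{proof}

\begin{rem}
If $\xi=1$, there are no small classes. In general they cannot simply be given
the relations of Definition~\ref{defn:rho}. For example, let $\X=[0,1]^5$ and
$\xi=4$, and let $\FF$ consist of $\X$, its facets, a $3$--face $T$, and three
pairwise non-parallel edges of $T$. With those relations, the last clause of
axiom (3) fails in $T$.
\end{rem}

\begin{thebibliography}{BKMM12}

\bibitem[Beh06]{Beh} J.~Behrstock, \emph{Asymptotic geometry of the mapping class
group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006).

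\bibitem[BHMS24]{BHMS} J.~Behrstock, M.~Hagen, A.~Martin, and A.~Sisto, \emph{A
combinatorial take on hierarchical hyperbolicity and applications to quotients of
mapping class groups}, J. Topol. \textbf{17} (2024); arXiv:2005.00567.

\bibitem[BHS17]{BHS1} J.~Behrstock, M.~F. Hagen, and A.~Sisto,
\emph{Hierarchically hyperbolic spaces I: curve complexes for cubical groups},
Geom. Topol. \textbf{21} (2017); arXiv:1412.2171.

\bibitem[BHS19]{BHS2} J.~Behrstock, M.~F. Hagen, and A.~Sisto,
\emph{Hierarchically hyperbolic spaces II: combination theorems and the distance
formula}, Pacific J. Math. \textbf{299} (2019); arXiv:1509.00632.

\bibitem[BKMM12]{BKMM} J.~Behrstock, B.~Kleiner, Y.~Minsky, and L.~Mosher,
\emph{Geometry and rigidity of mapping class groups}, Geom. Topol. \textbf{16}
(2012).

\bibitem[Bow]{Bow} B.~H. Bowditch, \emph{Convex hulls in coarse median spaces},
preprint, University of Warwick.

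\bibitem[Che00]{Che} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in
Appl. Math. \textbf{24} (2000).

\bibitem[Gen16]{Gen} A.~Genevois, \emph{Acylindrical hyperbolicity from actions on
CAT(0) cube complexes: a few criteria}, arXiv:1610.08759.

\bibitem[Hag14]{Hag} M.~F. Hagen, \emph{Weak hyperbolicity of cube complexes and
quasi-arboreal groups}, J. Topol. \textbf{7} (2014); arXiv:1101.5191.

\bibitem[HS20]{HS} M.~F. Hagen and T.~Susse, \emph{On hierarchical hyperbolicity
of cubical groups}, Israel J. Math. \textbf{236} (2020); arXiv:1609.01313.

\bibitem[Man05]{Man} J.~F. Manning, \emph{Geometry of pseudocharacters}, Geom.
Topol. \textbf{9} (2005).

\bibitem[MM00]{MM} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of
curves II: hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Par24]{Par} J.~Park, \emph{Factor system for graphs and combinatorial
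HHS}, arXiv:2409.08663.

\bibitem[Rol98]{Rol} M.~Roller, \emph{Poc sets, median algebras and group
actions}, Habilitationsschrift, Universit\"at Regensburg, 1998.

\bibitem[Sag95]{Sag} M.~Sageev, \emph{Ends of group pairs and non-positively
curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995).

\bibitem[She22]{She} S.~Shepherd, \emph{A cubulation with no factor system},
arXiv:2208.10421.

\end{thebibliography}

\end{document}
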